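\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[A Daugavet space with few subspaces]{A Daugavet space whose subspaces contain $c_0$ or embed into $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach space with the Daugavet property in which every subspace either contains $c_0$ or is isomorphic to a subspace of $\ell_1$. It follows that the spaces which embed into all Banach spaces with the Daugavet property are precisely the subspaces of $\ell_1$. The example also shows that a space with the Daugavet property need not have a subspace with both the Schur and the Daugavet property.
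\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

One says that a Banach space $X$ has the \textit{Daugavet property}, or that it is a \textit{Daugavet space}, when the identity
$$
\|\Id+T\|=1+\|T\|
$$
holds for all operators $T\colon X\to X$ of rank one. The classical examples are $C[0,1]$ and $L_1=L_1[0,1]$, and the monograph \cite{KMRW} gives an account of the theory.

Although the definition depends on the norm, it has consequences which do not. A Daugavet space fails the Radon-Nikod\'ym property \cite{Woj}, it has a subspace isomorphic to $\ell_1$, and it is not isomorphic to a subspace of a space with an unconditional basis \cite{KSSW}. So a Daugavet space contains $\ell_1$, but is itself very far from being a subspace of $\ell_1$. What else does it have to contain?

Two natural candidates have been ruled out. A quotient of $L_1$ built on Talagrand's work \cite{Tal} is a Daugavet space without copies of $L_1$ \cite{KSSW}. The question of $\ell_2$, raised in \cite{KSW}, was settled by Kadets and Werner \cite{KW}, who modified a construction of Bourgain and Rosenthal \cite{BR} to obtain a subspace of $L_1$ with the Daugavet property and the Schur property. (Further geometric features of their space were found by Baudier \cite{Bau}.) Hence a space that occurs in every Daugavet space is a Schur subspace of $L_1$. This is still a large class. It includes the Bourgain-Rosenthal spaces, which fail the Radon-Nikod\'ym property, as well as a space of Johnson and Lindenstrauss \cite{JL} which has that property and does not embed into any separable dual. Moreover, both $L_1$ and $C[0,1]$ contain the Kadets-Werner space, so one might expect every Daugavet space to contain an example of this kind. The opposite problem, namely which separable spaces can be renormed to have the Daugavet property, is treated in \cite{Sel}.

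In this paper we answer the above question completely. We construct a Daugavet space $X_0$ such that \textit{every subspace of $X_0$ either contains $c_0$ or embeds into $\ell_1$}. Since $L_1$ does not contain $c_0$, the two Daugavet spaces $X_0$ and $L_1$ have no subspaces in common other than those of $\ell_1$. Thus \textit{a Banach space embeds into every Daugavet space if and only if it embeds into $\ell_1$}. The proof yields more: every separable Banach space $Z$ is $1$-complemented in a Daugavet space whose subspaces contain $c_0$ or embed into $Z\oplus\ell_1$ (Theorem~\ref{main}).

The space is defined in Section~2. As in \cite{BR} and \cite{KW}, we proceed in steps, and at each step we approximate the points of a net by averages of new vectors. The norm is a supremum of seminorms, each of which selects a limited number of the new vectors at every step. With a single selected vector this is essentially the extension used by Hamad \cite{Ham} in his work on tensor products. Here we use an infinite hierarchy of bounds for the number of selected vectors. In Section~3 we show that on a subspace without copies of $c_0$ one selection suffices to estimate the norm, and this gives the embedding into $\ell_1$. The argument relies on a variant of the sunflower lemma of Erd\H{o}s and Rado \cite{ER} and on a logarithmic cut-off in the spirit of Kalton and Peck \cite{KP}.

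Scalars are real, subspaces of Banach spaces are closed, and embeddings are isomorphic unless stated otherwise. We write $B(X)$ for the closed unit ball of $X$ and $\#A$ for the cardinality of a set $A$. A slice of $B(X)$ is a nonempty set $\{x\in B(X)\colon x^*(x)>\alpha\}$ with $x^*\in X^*$. The Daugavet property will be verified by means of the following criterion \cite[Lemma~2.2]{KSSW}.

\begin{lemma}\label{slices}
A Banach space $X$ has the Daugavet property if and only if, whenever $\|x\|=1$ and $\eps>0$, each slice of $B(X)$ contains a vector $v$ with $\|x+v\|\ge 2-\eps$.
\end{lemma}

\section{A Daugavet space with a hierarchy of seminorms}

We begin with the combinatorial lemma, since it enters the choice of the parameters. An $h$-tuple $H$ is regarded as a function on $\{1,\dots,h\}$.

\begin{lemma}\label{sunflower}
For integers $h\ge0$ and $L\ge1$ there is an integer $\kappa(h,L)$ with the following property. Given a family $\mathcal H$ of $h$-tuples of elements of a set $I$, there is $S\subset I$ with $\#S\le\kappa(h,L)$ such that each $H\in\mathcal H$ admits a set $A\subset\{1,\dots,h\}$ satisfying:
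\begin{enumerate}
\item[(a)] $H(k)\in S$ for all $k\in A$.
\item[(b)] For every $W\subset I$ with $\#W\le L$ there is $H'\in\mathcal H$ such that $H'(k)=H(k)$ for $k\in A$ and $H'(k)\notin W$ for $k\notin A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$, starting with $\kappa(0,L)=0$. If every set of at most $L$ elements is avoided by some member of $\mathcal H$, take $S=\emptyset$ and $A=\emptyset$. Otherwise there is a set $W_0$ with $\#W_0\le L$ that contains an entry of each member of $\mathcal H$. For $k\le h$ and $i\in W_0$ consider the tuples $H\in\mathcal H$ with $H(k)=i$, delete their $k$-th entry, and apply the induction hypothesis to obtain a set $S_{k,i}$. Let $S$ be the union of $W_0$ and all the $S_{k,i}$. Given $H\in\mathcal H$, pick $k$ with $H(k)\in W_0$ and add $k$ to the set of positions provided by the induction hypothesis. Then (a) and (b) hold, and we may put $\kappa(h,L)=L+hL\kappa(h-1,L)$.
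\end{proof}

Fix a separable Banach space $Z$; the space $X_0$ of the introduction corresponds to $Z=\{0\}$. We are going to choose pairwise disjoint nonempty finite sets $I_1,I_2,\dots$ and integers
$$
1=m(1,l)\le m(2,l)\le\dots\le m(l,l)\qquad(l\ge1),
$$
and to define norms on the vector spaces
$$
E_0=Z,\qquad E_l=E_{l-1}\oplus\lin\{d_i\colon i\in I_l\},
$$
where the $d_i$ are new, linearly independent vectors. Once $E_{l-1}$ has been normed, every $i\in I_l$ will be assigned a vector $u_i\in B(E_{l-1})$, and we put
$$
v_i=u_i+d_i .
$$
The choices will be specified after Lemma~\ref{functionals}; until then they are arbitrary. Let $I=\bigcup_l I_l$, $E=\bigcup_l E_l$ and $D_l=\dim E_l/Z$. The coefficient functionals of the $d_i$, which vanish on $Z$, are denoted by $d_i^*$, and $P_l\colon E\to E_l$ is the natural projection. We refer to $I_l$ as the $l$-th level.

Let $S\subset I$ and write $S_l=S\cap I_l$. Each $x\in E$ has a unique finite expansion
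\begin{equation}\label{expansion}
x=\pi_Sx+\sum_{i\in S}c_iv_i+\sum_{i\in I\setminus S}b_id_i,\qquad \pi_Sx\in Z.
\end{equation}
It is obtained by substituting $d_i=v_i-u_i$ for $i\in S$, working downwards from the highest level. We define the seminorm
$$
|x|_S=\sum_{i\in S}|c_i| .
$$
If $x\in E_l$, only the first $l$ levels occur in \eqref{expansion}, and
\begin{equation}\label{recursion}
|x|_S=\sum_{i\in S_l}|d_i^*(x)|+\Bigl|P_{l-1}x-\sum_{i\in S_l}d_i^*(x)u_i\Bigr|_S .
\end{equation}

For $j\ge1$ we call $S$ \textit{$j$-admissible} if $S_l=\emptyset$ for $l<j$ and $\#S_l\le m(j,l)$ for $l\ge j$. A set is \textit{admissible} if it is $j$-admissible for some $j$. Put
\begin{align*}
\|x\|_0&=\sup\{\|\pi_Sx\|_Z+|x|_S\colon S\text{ is $1$-admissible}\},\\
\|x\|_j&=\sup\{|x|_S\colon S\text{ is $j$-admissible}\}\qquad(j\ge1),
\end{align*}
and finally
$$
\|x\|=\sup_{j\ge0}\|x\|_j,\qquad q(x)=\sup_{j\ge1}\|x\|_j .
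$$
For $x\in E_l$ these quantities depend only on the choices made on the first $l$ levels, and $\|x\|_j=0$ for $j>l$. So the inductive definition makes sense, and on $E_l$ all suprema are taken over finitely many seminorms. Using singletons $S$ in \eqref{recursion}, one sees that the kernel of $q$ is $Z$. Hence $\|\cdot\|$ is a norm, and it extends the norm of $Z$.

\begin{lemma}\label{basic}
\mbox{ }
\begin{enumerate}
\item[(a)] $\|v_i\|\le1$ for all $i$, and $|\sum_i b_id_i|_S\le2\sum_{i\in S}|b_i|$ for admissible $S$. If $A\subset I_l$, then $\|\sum_{i\in A}d_i\|\le2m(l,l)$.
\item[(b)] The projections $P_l$ are contractive for $\|\cdot\|$ and for $q$.
\item[(c)] If $S$ is admissible and $C\subset S$, then $|x|_C\le|x|_S$ for all $x\in E$.
\item[(d)] If $x\in E_l$, $A\subset I_l$ and $\#A\le m(l,l)$, then $\sum_{i\in A}|d_i^*(x)|\le q(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider one of the seminorms that define $\|\cdot\|$, and let $S$ be the corresponding set. If $i\in S$, this seminorm takes the value $1$ at $v_i$, and hence a value $\le2$ at $d_i=v_i-u_i$. If $i\notin S$, it vanishes at $d_i$, so its value at $v_i$ is the same as at $u_i$. All three assertions follow.

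(b) With $S'=S_1\cup\dots\cup S_l$ we have $|P_lx|_S=|x|_{S'}$ and $\pi_SP_lx=\pi_{S'}x$. A subset of a $j$-admissible set is $j$-admissible.

(c) Apply $|\cdot|_C$ to \eqref{expansion}. It vanishes on $Z$ and at the $d_i$ with $i\notin S$, and $|v_i|_C\le1$ by (a).

(d) The set $A$ is $l$-admissible, and the sum equals $|x|_A$.
\end{proof}

Lower estimates will come from functionals of the following form.

\begin{lemma}\label{functionals}
Let $S$ be admissible. Let $\theta_i\in[0,1]$ and $\sigma_i\in[-1,1]$ for $i\in I$, where $\theta_i=0$ for $i\notin S$. Define a linear functional $f$ on $E$, level by level, by
$$
f|_Z=0,\qquad f(d_i)=\theta_i\bigl(\sigma_i-f(u_i)\bigr).
$$
Then $|f(x)|\le|x|_S\le q(x)$ for all $x\in E$. Furthermore, for $x\in E_l$,
\begin{equation}\label{frec}
f(x)=\sum_{i\in I_l}\theta_i\sigma_id_i^*(x)+f\Bigl(P_{l-1}x-\sum_{i\in I_l}\theta_id_i^*(x)u_i\Bigr).
\end{equation}
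\end{lemma}

\begin{proof}
Formula \eqref{frec} restates the definition. Suppose the estimate holds on $E_{l-1}$. For every $i$ in the first $l$ levels we then have $|f(u_i)|\le1$, and so $f(v_i)=\theta_i\sigma_i+(1-\theta_i)f(u_i)$ lies in $[-1,1]$. Since $f(d_i)=0$ for $i\notin S$, the expansion \eqref{expansion} gives the estimate on $E_l$.
\end{proof}

We now make the choices. Fix finite-dimensional subspaces $Z_1\subset Z_2\subset\dots$ of $Z$ with dense union, and suppose that $E_{l-1}$ has been constructed. We first define the numbers $m(j,l)$, starting from $m(1,l)=1$. Let $1\le j<l$, and write $m=m(j,l)$ and $D=D_{l-1}$. Put
\begin{equation}\label{parameters}
\begin{gathered}
K=2^lm,\qquad n=DK,\qquad \eta=2^{-l}/n,\qquad \tau=2^{-l}m^{-1}e^{-1/\eta},\\
h=2\lceil 2/\tau\rceil,\qquad \Lambda=(1+2^{l+4})^{2^h(2D+2)},
\end{gathered}
\end{equation}
and
\begin{equation}\label{growth}
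m(j+1,l)=nh+\Lambda\,\kappa(h,2nh).
\end{equation}
Next, take a finite $2^{-l}$-net in the unit ball of the finite-dimensional space
$$
G_l=Z_l+\lin\{d_i\colon i\in I_1\cup\dots\cup I_{l-1}\}.
$$
Let $(u_i)_{i\in I_l}$ be a list in which each point of this net occurs exactly $2^lm(l,l)$ times. This defines $E_l$. Note that
\begin{equation}\label{sizes}
m(l,l)\le\#I_l\le D_l .
\end{equation}

Let $X$ be the completion of $E$. The projections $P_l$, the seminorms $\|\cdot\|_j$ and $q$, and the seminorms $|\cdot|_S$ for admissible $S$ extend to $X$ by continuity. By density, $P_lx\to x$ and $\|x\|_j\to0$ for all $x\in X$, and $\|x\|=\sup_j\|x\|_j$ remains true.

\begin{prop}\label{daugavet}
The space $X$ has the Daugavet property.
\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{orth}
\|x+v_i\|=\|x\|+1\qquad(x\in E_{l-1},\ i\in I_l).
\end{equation}
Indeed, $\|x\|=\|x\|_j$ for some $j<l$, and $\|x\|_j$ is attained at a set $S$ contained in the first $l-1$ levels. The set $S\cup\{i\}$ is also allowed in the definition of $\|\cdot\|_j$, and the corresponding expansion of $x+v_i$ is that of $x$ with the term $v_i$ added. This gives one inequality, and Lemma~\ref{basic}(a) gives the other.

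Now let $\|x\|=1$, $\eps>0$ and a slice of $B(X)$ be given. The increasing union of the $G_l$ is dense in $X$. So we can pick in this union a vector $y$ from the slice and a vector $x'$ with $\|x-x'\|<\eps/2$. For large $l$ both lie in $G_l$. Let $u$ be a point of the $l$-th net with $\|y-u\|\le2^{-l}$, and let $A=\{i\in I_l\colon u_i=u\}$. By Lemma~\ref{basic}(a),
$$
\Bigl\|y-\frac1{\#A}\sum_{i\in A}v_i\Bigr\|\le2^{-l}+\frac{2m(l,l)}{\#A}=3\cdot2^{-l}.
$$
If $l$ is large enough, this average belongs to the slice, and hence so does one of the $v_i$, $i\in A$. By \eqref{orth}, $\|x+v_i\|\ge2-\eps$. It remains to apply Lemma~\ref{slices}.
\end{proof}

\section{The subspaces of the example}

For integers $N\ge J\ge1$ we consider the seminorm
$$
p(x)=p_{J,N}(x)=\sup\{|x|_S\colon S\text{ is $J$-admissible and }S_l=\emptyset\text{ for }l\le N\}.
$$
It satisfies $p\le q$ and vanishes on $E_N$. By Lemma~\ref{basic}(a),
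\begin{equation}\label{flat}
p\Bigl(\sum_{i\in I_l}b_id_i\Bigr)\le2m(J,l)\max_i|b_i|\qquad(l>N).
\end{equation}

\begin{lemma}\label{lowtypes}
For $0\le j\le J$ and $x\in X$ we have $\|x\|_j\le\|P_Nx\|+2p(x)$.
\end{lemma}

\begin{proof}
We may assume that $x\in E$. Let $S$ be a set allowed in the definition of $\|\cdot\|_j$, and let $S'=\bigcup_{l>N}S_l$. Then $S'$ is $J$-admissible, and we can write
$$
x=x_0+\sum_{i\in S'}c_iv_i+x_1,
$$
where $x_0\in E_N$, $\sum|c_i|=|x|_{S'}\le p(x)$, and $x_1$ is a combination of vectors $d_i$ with $i\notin S$ from the levels above $N$. Applying $P_N$ we get $\|x_0\|\le\|P_Nx\|+p(x)$. The seminorm corresponding to $S$ vanishes at $x_1$, so its value at $x$ is at most $\|x_0\|+p(x)$.
\end{proof}

The next proposition is the heart of the paper. It attaches a single set $S$ to a convex set $V$. If $V$ contains a vector $y$ for which $p(y)$ is large although $|y|_S$ is small, then $V$ also contains a vector $z$ for which $q(z)$ is large although $p(z)$ is small. The vector $z$ will be an average of vectors that resemble $y$ but have their large coefficients in different places. On each level these places are too numerous for a $J$-admissible set, whereas a $(J+1)$-admissible set can hold them all.

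\begin{prop}\label{key}
Let $M>N\ge J\ge1$, and let $V\subset B(E_M)$ be a nonempty convex set. There is a $(J+1)$-admissible set $S\subset I_{N+1}\cup\dots\cup I_M$ such that for every $y\in V$ one can find $z\in V$ with
\begin{align}
p(z)&\le|y|_S+8\cdot2^{-N},\label{key1}\\
p(y)&\le|y|_S+2q(z)+14\cdot2^{-N}.\label{key2}
\end{align}
\end{prop}

\begin{proof}
When we work on a level $l$ with $N<l\le M$, the symbols $m,D,K,n,\eta,\tau,h,\Lambda$ have the meaning given in \eqref{parameters} for $j=J$. By \eqref{growth} and \eqref{sizes}, $nh\le m(J+1,l)\le m(l,l)\le\#I_l\le D_l$. On this level we use the cut-off function
$$
\varphi(t)=\min\{1,\ \eta\log^+(|t|/\tau)\},\qquad\varphi(0)=0 .
$$
It vanishes for $|t|\le\tau$ and equals $1$ for $|t|\ge2^{-l}/m$. Therefore
\begin{equation}\label{phi1}
|t-\varphi(t)t|\le2^{-l}/m .
\end{equation}
Since $|s|\log|t/s|\le|t|$, we also have
\begin{equation}\label{phi2}
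0\le\bigl(\varphi(t)-\varphi(s)\bigr)|s|\le\eta|t|\qquad\text{for }|s|\le|t|.
\end{equation}

\smallskip
\textit{Step 1. The choice of $S$.} By downward induction on $l$ we define the sets $S_l$, and for every $y\in V$ a subset $C_l(y)\subset S_l$ and a \textit{state}
$$
s_l(y)=(w_l,w_l',r_l,g_l)\in E_l\times E_l\times\mathbb R\times\mathbb R .
$$
We start with $s_M(y)=(y,y,0,0)$. If $s_l(y)$ is known and $l>N$, put
$$
a_i=d_i^*(w_l),\qquad a_i'=d_i^*(w_l'),\qquad \nu_i=\varphi(a_i')a_i'\qquad(i\in I_l),
$$
and for $C\subset I_l$ let
\begin{multline*}
T_C(y)=\Bigl(P_{l-1}w_l-\sum_{i\in C}a_iu_i,\ \ P_{l-1}w_l'-\sum_{i\in I_l}\nu_iu_i,\\
r_l+\sum_{i\in C}|a_i|,\ \ g_l+\sum_{i\in I_l\setminus C}|\nu_i|\Bigr).
\end{multline*}
After choosing $C_l(y)$ we shall set $s_{l-1}(y)=T_{C_l(y)}(y)$. We call two states \textit{$\eps$-close} if their first two components differ by at most $\eps$ in the seminorm $q$ and their last two components differ by at most $\eps$ in absolute value.

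Let $N\le l\le M$, and suppose the levels above $l$ have been dealt with in such a way that $\#S_k\le m(J+1,k)$ and, for each $y$, at most $h$ of the numbers $\varphi(a_i')$, $i\in I_k$, are nonzero ($k>l$, with the $h$ of level $k$). We claim that
\begin{equation}\label{bounded}
q(w_l)\le2,\qquad q(w_l')\le2,\qquad 0\le r_l\le1,\qquad 0\le g_l\le1 .
\end{equation}
Let $C=\bigcup_{k>l}C_k(y)$, and let $i$ run through the levels $l+1,\dots,M$. The definitions give
\begin{align}
y&=w_l+\sum_{i\in C}a_iv_i+\sum_{i\notin C}a_id_i,\label{dec1}\\
y&=w_l'+\sum_i\nu_iv_i+\sum_i(a_i'-\nu_i)d_i.\label{dec2}
\end{align}
By \eqref{dec1}, $r_l=|y|_C\le1$, and applying $P_l$ we get $q(w_l)\le1+r_l\le2$. Next let $f$ be the functional of Lemma~\ref{functionals} with $\theta_i=\varphi(a_i')$ and $\sigma_i=\sign a_i'$ on the levels $l+1,\dots,M$, and with $\theta_i=0$ on all other levels. The support of $(\theta_i)$ is $(J+1)$-admissible. By \eqref{frec}, $f(w_k')=\sum_{i\in I_k}|\nu_i|+f(w_{k-1}')$ for $l<k\le M$, and $f(w_l')=0$. Hence $g_l\le\sum_i|\nu_i|=f(y)\le1$, and applying $P_l$ to \eqref{dec2} we get $q(w_l')\le2$. This proves \eqref{bounded}.

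Now let $l>N$. By \eqref{bounded} and Lemma~\ref{basic}(d),
\begin{equation}\label{top}
\sum_{i\in A}|a_i|\le2\quad\text{and}\quad\sum_{i\in A}|a_i'|\le2\qquad\text{whenever }A\subset I_l,\ \#A\le h .
\end{equation}
Thus fewer than $h/2$ of the $|a_i|$, and fewer than $h/2$ of the $|a_i'|$, exceed $\tau$. For each $y\in V$ choose an $h$-tuple $H(y)$ of distinct elements of $I_l$ that includes all $i$ with $|a_i|>\tau$ or $|a_i'|>\tau$. We also write $H(y)$ for the set of its entries. It contains the support of $(\varphi(a_i'))_{i\in I_l}$, as the induction requires.

For $A\subset\{1,\dots,h\}$ let $H(y)[A]$ be the set of those entries whose positions lie in $A$. By \eqref{bounded} and \eqref{top}, the list
$$
\bigl(T_{H(y)[A]}(y)\bigr)_{A\subset\{1,\dots,h\}},
$$
with its vector components taken modulo $Z$, lies in the ball of radius $4$ of a normed space of dimension $2^h(2D+2)$. (We use $q$ on $E_{l-1}/Z$ and the maximum norm on the product.) By the usual volume estimate this ball is covered by $\Lambda$ sets of diameter at most $2^{-l}$. So we can split $V$ into at most $\Lambda$ classes such that $T_{H(y)[A]}(y)$ and $T_{H(\tilde y)[A]}(\tilde y)$ are $2^{-l}$-close for all $A$ whenever $y$ and $\tilde y$ belong to the same class.

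For each class apply Lemma~\ref{sunflower}, with $L=2nh$, to the tuples $H(y)$ of its members. Let $S_l$ be the union of the resulting sets. Then $\#S_l\le m(J+1,l)$ by \eqref{growth}. If $A$ is the set of positions which the lemma assigns to $H(y)$, put $C_l(y)=H(y)[A]\subset S_l$. We obtain the following property.

\begin{itemize}
\item[$(*)$] For every $y\in V$ and every $W\subset I_l$ with $\#W\le2nh$ there is $\tilde y\in V$ such that $C_l(y)\subset H(\tilde y)$, the set $H(\tilde y)\setminus C_l(y)$ is disjoint from $W$, and $T_{C_l(y)}(\tilde y)$ is $2^{-l}$-close to $s_{l-1}(y)$.
\end{itemize}

This completes the induction, and we put $S=S_{N+1}\cup\dots\cup S_M$.

\smallskip
\textit{Step 2. An estimate for $p(y)$.} For the rest of the proof fix $y\in V$. Let $r$ and $g$ be the last two components of $s_N(y)$, and let $C=\bigcup_{l>N}C_l(y)$. By Lemma~\ref{basic}(c),
\begin{equation}\label{rS}
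r=|y|_C\le|y|_S .
\end{equation}
From \eqref{dec2} with $l=N$, together with \eqref{flat} and \eqref{phi1}, we get
$$
p(y)\le\sum_i|\nu_i|+2\cdot2^{-N}=\sum_{i\in C}|\nu_i|+g+2\cdot2^{-N}.
$$
Let $f$ be the functional of Lemma~\ref{functionals} with $\theta_i=\varphi(a_i')$ and $\sigma_i=\sign a_i'$ for $i\in C$, and with $\theta_i=0$ otherwise. By \eqref{frec},
$$
f(w_l')=\sum_{i\in C_l(y)}|\nu_i|+f(w_{l-1}')+\sum_{i\in I_l\setminus C_l(y)}\nu_if(u_i)\qquad(N<l\le M).
$$
Since $|f(u_i)|\le1$ and $f(w_N')=0$, summation yields
$$
\sum_{i\in C}|\nu_i|-g\le f(y)\le|y|_C=r .
$$
Consequently
\begin{equation}\label{py}
p(y)\le r+2g+2\cdot2^{-N}.
\end{equation}

\smallskip
\textit{Step 3. The choice of $z$.} We define finite families $\mathcal F_N,\dots,\mathcal F_M$ of elements of $V$, repetitions being allowed, with $\#\mathcal F_l\le D_l$. The family $\mathcal F_N$ consists of $y$ alone. Given $\mathcal F_{l-1}$, we choose $K$ \textit{successors} $\tilde x$ for each of its members $x$, one after the other, by applying $(*)$ to $x$. At each choice we take for $W$ the union of all the sets $C_l(x')$, $x'\in\mathcal F_{l-1}$, and of all the sets $H(\tilde x')\setminus C_l(x')$ produced by the earlier choices on this level. There are at most $DK=n$ choices, so always $\#W\le2nh$.

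Let $\mathcal F_l=(y^k)_k$ be the family of all successors; then $K\le\#\mathcal F_l\le n\le D_l$. If $y^k$ is a successor of $x$, write
$$
C^k=C_l(x),\qquad R^k=H(y^k)\setminus C^k .
$$
The sets $R^k$ are pairwise disjoint, and they are disjoint from all the sets $C^{k'}$. The numbers $a_i,a_i',\nu_i$ ($i\in I_l$) belonging to $y^k$ will be denoted by $a_i^k,a_i'^{\,k},\nu_i^k$.

Let $(\bar w_l,\bar w_l',\bar r_l,\bar g_l)$ be the mean of the states $s_l(\cdot)$ over $\mathcal F_l$. All members of $\mathcal F_{l-1}$ have the same number of successors. Hence, by $(*)$:
\begin{equation}\label{means}
\text{the mean of the }T_{C^k}(y^k)\text{ is $2^{-l}$-close to }(\bar w_{l-1},\bar w_{l-1}',\bar r_{l-1},\bar g_{l-1}).
\end{equation}
Let $z\in V$ be the mean of $\mathcal F_M$. Then $(\bar w_M,\bar w_M',\bar r_M,\bar g_M)=(z,z,0,0)$, while $(\bar w_N,\bar w_N',\bar r_N,\bar g_N)=s_N(y)$.

\smallskip
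\textit{Step 4. An upper estimate for $p(z)$.} Fix a level $l$ with $N<l\le M$. If $t^k$ is the first component of $T_{C^k}(y^k)$, then
$$
w_l(y^k)=t^k+\sum_{i\in C^k}a_i^kv_i+\sum_{i\in I_l\setminus C^k}a_i^kd_i .
$$
Consider the mean over $k$ of the last sum. A given index $i$ belongs to $R^k$ for at most one $k$, and then $|a_i^k|\le2$. For all other $k$ with $i\notin C^k$ we have $|a_i^k|\le\tau$. So the coefficients of this mean are bounded by $2/K+\tau\le3\cdot2^{-l}/m$, and by \eqref{flat} its $p$-seminorm is at most $6\cdot2^{-l}$. Using $p(v_i)\le1$ and the first and third components in \eqref{means}, we find
$$
p(\bar w_l)+\bar r_l\le p(\bar w_{l-1})+\bar r_{l-1}+8\cdot2^{-l}.
$$
Since $p(\bar w_N)=0$, it follows that $p(z)\le r+8\cdot2^{-N}$. In view of \eqref{rS} this proves \eqref{key1}.

\smallskip
\textit{Step 5. A lower estimate for $q(z)$.} For $i\in I_l$ with $N<l\le M$ we use the family $\mathcal F_l$ to define
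$$
\theta_i=\max_k\varphi(a_i'^{\,k}),\qquad
\sigma_i=\begin{cases}\sign a_i'^{\,k}&\text{if }i\in R^k,\\ 0&\text{if $i$ lies in no }R^k.\end{cases}
$$
On the other levels put $\theta_i=0$. At most $nh\le m(J+1,l)$ of the $\theta_i$, $i\in I_l$, are nonzero. So Lemma~\ref{functionals} provides a functional $f$ with $|f|\le q$, and $f$ vanishes on $E_N$.

Fix $l$ and $k$. If $\theta_i>\varphi(a_i'^{\,k})$, then $\theta_i=\varphi(a_i'^{\,k'})$ for some $k'$ with $i\in H(y^{k'})$ and $|a_i'^{\,k'}|>|a_i'^{\,k}|$. Therefore \eqref{phi2} and \eqref{top} give
$$
\sum_{i\in I_l}|\theta_ia_i'^{\,k}-\nu_i^k|\le\eta\sum_{k'}\sum_{i\in H(y^{k'})}|a_i'^{\,k'}|\le2n\eta=2\cdot2^{-l}.
$$
Apply \eqref{frec} to $w_l'(y^k)$, and replace $\theta_ia_i'^{\,k}$ by $\nu_i^k$ in both places where it occurs. With $t'^{\,k}$ denoting the second component of $T_{C^k}(y^k)$, we obtain
$$
f(w_l'(y^k))\ge\sum_{i\in I_l}\sigma_i\nu_i^k+f(t'^{\,k})-4\cdot2^{-l}.
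$$
The numbers $\nu_i^k$ vanish outside $C^k\cup R^k$. Moreover $\sigma_i=0$ on $C^k$ and $\sigma_i\nu_i^k=|\nu_i^k|$ on $R^k$. Hence the sum on the right equals $\sum_{i\in I_l\setminus C^k}|\nu_i^k|$. We add $g_l(y^k)$ to both sides, take means, and use the second and fourth components in \eqref{means}. This gives
$$
f(\bar w_l')+\bar g_l\ge f(\bar w_{l-1}')+\bar g_{l-1}-6\cdot2^{-l}.
$$
Since $f(\bar w_N')=0$, we conclude that $q(z)\ge f(z)\ge g-6\cdot2^{-N}$. Together with \eqref{py} and \eqref{rS} this proves \eqref{key2}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $Z$ be a separable Banach space. The separable space $X$ constructed in Section~2 has the following properties:
\begin{enumerate}
\item[(a)] $X$ has the Daugavet property.
\item[(b)] $X$ contains $Z$ isometrically as a $1$-complemented subspace.
\item[(c)] Every subspace of $X$ contains a copy of $c_0$ or embeds into $Z\oplus\ell_1$.
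\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is Proposition~\ref{daugavet}, and $P_0$ is the projection required in (b). To prove (c), let $Y$ be a subspace of $X$.

Suppose first that for every $J$ the seminorm $\max_{j\le J}\|\cdot\|_j$ takes arbitrarily small values on the unit sphere of $Y$. Recall that $\|x\|_j\to0$ for every $x$. So we can choose inductively unit vectors $y_k\in Y$ and integers $0=J_0<J_1<\dots$ such that $\|y_k\|_j\le2^{-k-1}$ unless $J_{k-1}\le j<J_k$. For some $j$ in this range we must have $\|y_k\|_j=1$. Consequently
$$
\tfrac12\max_k|t_k|\le\Bigl\|\sum_kt_ky_k\Bigr\|\le\tfrac32\max_k|t_k|
$$
for all finitely supported sequences $(t_k)$, and $Y$ contains a copy of $c_0$.

In the remaining case there are $J\ge1$ and $\Gamma\ge1$ such that $\|y\|\le\Gamma\max_{j\le J}\|y\|_j$ for all $y\in Y$. Put $\de=1/(120\Gamma^2)$, choose $N\ge J$ with $2^{-N}\le\de$, and let $p=p_{J,N}$. By Lemma~\ref{lowtypes},
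$$
\|y\|\le\Gamma\bigl(\|P_Ny\|+2p(y)\bigr)\qquad(y\in Y).
$$
We claim that for every finite-dimensional subspace $F\subset Y$ there is a $(J+1)$-admissible set $S$ such that
\begin{equation}\label{goal}
\|P_Ny\|+|y|_S\ge\de\|y\|
\end{equation}
for all $y\in F$. Choose $M>N$ with $\|y-P_My\|\le\de$ for $y\in B(F)$, and consider the convex set
$$
V=\{P_My\colon y\in B(F),\ \|P_Ny\|\le\de\}\subset B(E_M).
$$
If $x=P_My$ with $y$ as in this definition, then $p(y)\le p(x)+\de$, and so
\begin{equation}\label{onV}
q(x)\le\|y\|\le\Gamma\bigl(3\de+2p(x)\bigr).
\end{equation}
Let $S$ be the set which Proposition~\ref{key} associates with $V$, and assume that a unit vector $y\in F$ violates \eqref{goal}. Then $x=P_My\in V$ and $|x|_S=|y|_S\le\de$. Let $z\in V$ be given by the proposition for $x$. By \eqref{key1}, $p(z)\le9\de$, so \eqref{onV} applied to $z$ shows that $q(z)\le21\Gamma\de$. By \eqref{key2}, $p(x)\le15\de+42\Gamma\de\le57\Gamma\de$. Now \eqref{onV} gives $1=\|y\|\le117\Gamma^2\de<1$. This contradiction proves the claim.

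Apply the claim to an increasing sequence of finite-dimensional subspaces whose union is dense in $Y$, obtaining sets $S^1,S^2,\dots$. The levels are finite, so after passing to a subsequence we may assume that $S^k\cap I_l$ is eventually constant for each $l$. The limit set $S$ is $(J+1)$-admissible. We have $|x|_{S^k}\to|x|_S$ for $x\in E$, and hence for all $x\in X$, because these seminorms are dominated by the norm. Therefore \eqref{goal} holds for this $S$ and all $y\in Y$.

With the coefficients $c_i$ from \eqref{expansion}, the linear map
$$
x\mapsto\bigl(P_Nx,(c_i)_{i\in S}\bigr)
$$
extends to a bounded operator from $X$ into $E_N\oplus_1\ell_1(S)$. By \eqref{goal} it is bounded below on $Y$. Since $Z$ has finite codimension in $E_N$, the target space embeds into $Z\oplus\ell_1$.
\end{proof}

Let $X_0$ be the space obtained for $Z=\{0\}$. Each of its subspaces contains $c_0$ or embeds into $\ell_1$. The first alternative cannot be dropped, because no subspace of $\ell_1$ has the Daugavet property under any equivalent norm. We can now answer the question posed in the introduction.

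\begin{cor}\label{unavoidable}
For a Banach space $Y$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Y$ embeds into every Banach space with the Daugavet property.
\item[(ii)] $Y$ embeds into both $L_1$ and $X_0$.
\item[(iii)] $Y$ embeds into $\ell_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Both spaces in (ii) have the Daugavet property, so (i) implies (ii). A subspace of $L_1$ does not contain $c_0$, so (ii) implies (iii) by Theorem~\ref{main}. Finally, (iii) implies (i) since every Daugavet space contains $\ell_1$ \cite{KSSW}.
\end{proof}

In (ii) one may replace $L_1$ by any Daugavet space that does not contain $c_0$, for instance by the Kadets-Werner space. Theorem~\ref{main} also excludes statements in which the subspace is allowed to depend on the ambient space. Namely, let $\mathcal C$ be any class of Banach spaces without copies of $c_0$. Then every Daugavet space contains a copy of some member of $\mathcal C$ if and only if some member of $\mathcal C$ embeds into $\ell_1$.

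Subspaces of $\ell_1$ are weakly sequentially complete and have the Schur and the Radon-Nikod\'ym property, whereas $c_0$ fails these three hereditary properties. Hence:

\begin{cor}\label{noschur}
For a subspace of $X_0$, weak sequential completeness, the Schur property and the Radon-Nikod\'ym property are each equivalent to embeddability into $\ell_1$. In particular, every subspace of $X_0$ that is isomorphic to a Daugavet space contains $c_0$, and $X_0$ contains no copy of a space with both the Schur and the Daugavet property.
\end{cor}

The example in \cite{KW} has no infinite-dimensional reflexive subspaces. The general form of the theorem allows us to prescribe the reflexive subspaces of a Daugavet space, up to finite-dimensional ones.

\begin{cor}\label{reflexive}
Every separable Banach space $Z$ is $1$-complemented in a Daugavet space $X$ such that each reflexive subspace of $X$ has a subspace of finite codimension which embeds into $Z$.
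\end{cor}

\begin{proof}
A reflexive subspace $Y$ of the space in Theorem~\ref{main} does not contain $c_0$, so there is an embedding $(U_1,U_2)\colon Y\to Z\oplus\ell_1$. The operator $U_2$ is compact by the Schur property of $\ell_1$. It therefore has arbitrarily small norm on suitable subspaces of finite codimension, and on such a subspace $U_1$ is bounded below.
\end{proof}

We do not know whether $c_0$ can be replaced by $\ell_2$ in Theorem~\ref{main}. Nor do we know whether Corollary~\ref{unavoidable} remains true when (i) is required only for spaces with the uniform Daugavet property, that is, for spaces whose ultrapowers have the Daugavet property (see \cite[Section~3]{KW}).

\begin{thebibliography}{99}

\bibitem{Bau} F.~Baudier, \textit{The Kadets--Werner modification of Bourgain--Rosenthal space is asymptotically midpoint uniformly convex}, arXiv:2609.21283.

\bibitem{BR} J.~Bourgain and H.~P.~Rosenthal, \textit{Martingales valued in certain subspaces of $L^1$}, Israel J. Math. \textbf{37} (1980), 54--75.

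\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \textit{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{Ham} S.~Hamad, \textit{Tensor products and the isomorphic theory of Daugavet spaces}, arXiv:2611.02060.

\bibitem{JL} W.~B.~Johnson and J.~Lindenstrauss, \textit{Examples of $\mathcal L_1$ spaces}, Ark. Mat. \textbf{18} (1980), 101--106.

\bibitem{KMRW} V.~Kadets, M.~Mart\'{\i}n, A.~Rueda Zoca and D.~Werner, \textit{Banach spaces with the Daugavet property}, preliminary version, 2025, hdl.handle.net/10481/104200.

\bibitem{KSSW} V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner, \textit{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{KSW} V.~Kadets, R.~Shvidkoy and D.~Werner, \textit{Narrow operators and rich subspaces of Banach spaces with the Daugavet property}, Studia Math. \textbf{147} (2001), 269--298.

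\bibitem{KW} V.~Kadets and D.~Werner, \textit{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1765--1773.

\bibitem{KP} N.~J.~Kalton and N.~T.~Peck, \textit{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{Tal} M.~Talagrand, \textit{The three-space problem for $L^1$}, J. Amer. Math. Soc. \textbf{3} (1990), 9--29.

\bibitem{Woj} P.~Wojtaszczyk, \textit{Some remarks on the Daugavet equation}, Proc. Amer. Math. Soc. \textbf{115} (1992), 1047--1052.

\bibitem{Sel} \textit{A selection criterion for Daugavet renormings}, preprint, arXiv:2612.37719.

\end{thebibliography}

\end{document}
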